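# Intersections of apartments in arbitrary masures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hébert proved that, in an ordered masure of Kac–Moody type with free simple roots and coroots, two apartments meet in an enclosed set, which is fixed by an isomorphism between them. We remove the freeness, integrality and ordering hypotheses. We also strengthen the conclusion: each apartment is the zero set of a nonnegative function on the masure that is convex on every apartment. We determine exactly when every enclosed set is an intersection of two apartments, and we eliminate chimneys from the axioms of masures.

## 1. Introduction

Masures were introduced by Gaussent and Rousseau [GR] as analogues of Bruhat–Tits buildings for Kac–Moody groups. Rousseau [R] defined *affine masures* by axioms (MA1)–(MA4). He called them *ordered* if, in addition, preordered segments do not depend on the apartment (axiom (MAO)). He left open whether apartment intersections are enclosed. The relevant properties are the following; terminology is recalled in §2.

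* **(MA II)** For all apartments $A,B$, the set $A\cap B$ is enclosed in $A$, and some isomorphism $A\to B$ fixes it pointwise.
* **(MA III)** A splayed chimney germ lies in a common apartment with any given face or chimney germ.

### Previous results

The best previous results are due to Hébert, and concern Kac–Moody matrices.

1. For ordered masures with free simple roots and coroots, (MA II) was proved in [H1] in indecomposable affine type, and for pairs of apartments sharing a generic ray. The main theorem of [H2] proves it for all pairs. These masures are therefore characterized by (MA II) and (MA III).
2. In [H4] (2026), freeness of the coroots is removed for the masure of a split Kac–Moody group. For abstract "weak masures", [H4, §4.9] proves convexity of intersections, and existence of the isomorphism, when the datum is positively cofree or the matrix is indecomposable affine.
3. Conversely, in a thick masure with a strongly transitive group, every enclosed set *with nonempty interior* is an intersection of two apartments [H1, 4.25–4.26].

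### New results

Our model apartment $\mathbb A$ is built on an arbitrary real linear reflection group. Neither the simple roots nor the simple coroots need be independent, the coroots may satisfy positive relations, and the Cartan matrix need not be integral. No group action is assumed.

**Theorem 1.** *For a set $\mathcal I$ covered by apartments of type $\mathbb A$, the following are equivalent.*

(i) *(MA II) and (MA III) hold.*

(ii) *(MA III) holds, and (MA II) holds whenever $B$ contains a generic ray of $A$.*

(iii) *(MA II) holds, and a sector germ lies in a common apartment with any given sector germ or local chamber.*

(iv) *The following three axioms hold.*

* **(S1)** *If an apartment $B$ contains a sector of $A$ with direction $\Gamma$, then some isomorphism $A\to B$ fixes $A\cap B$, and $(A\cap B)+\overline\Gamma\subset A\cap B$ in $A$.*
* **(S2)** *Any two sector germs of the same sign lie in an apartment.*
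* **(S3)** *If a sector germ $\mathfrak q$ is adjacent to a sector germ of $A$, then $A$ is the union of two opposite half-apartments, each lying in an apartment containing $\mathfrak q$.*

*If $\mathbb A$ is a moderately imaginary apartment in the sense of [R, §1], they are also equivalent to:*

(v) *$\mathcal I$ is an affine masure in the sense of [R, 2.1], not assumed ordered.*

The moderately imaginary case includes the Kac–Moody case and the case without imaginary roots. In this case, therefore, (MA II) always holds and (MAO) is redundant. We call a space satisfying (i)–(iv) a *masure*.

**Theorem 2.** *For every apartment $B$ of a masure there is a function $\nu:\mathcal I\to\mathbb R_{\ge0}$, vanishing exactly on $B$, whose restriction to every apartment is convex and piecewise affine.*

*Consequently, let $\tau:[0,1]\to\mathcal I$ be locally an affine map into some apartment. If $\tau(0),\tau(1)\in B$, then $\tau$ is an affinely parametrized segment of $B$.*

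Call a masure *4-thick* if, for every half-apartment $D$ of an apartment $B_0$, there are apartments $B_1,B_2$ such that $B_0,B_1,B_2$ meet pairwise exactly in $D$.

**Theorem 3.** *A masure is 4-thick if and only if, for every apartment $A$, the intersections of $A$ with apartments are exactly the enclosed subsets of $A$.*

The masure of a split Kac–Moody group is 4-thick when the residue field has at least three elements. Indeed, use $\mathbb A$, $x_\alpha(a)\mathbb A$ and $x_\alpha(b)\mathbb A$, where $a$, $b$ and $a-b$ have the same valuation.

To my knowledge, Theorems 2 and 3 and the chimney-free characterizations (iii) and (iv) are new even under the hypotheses of [H2].

### Sources of the ideas

Splitting an apartment with respect to a sector germ, and comparing two opposite retractions, are ideas of Hébert [H2, H3]. Positivity of folds goes back to the Hecke paths of [GR]. Axiom (S3) is a form of the sundial configuration for affine buildings [BSS]. The proof of Theorem 3 adapts an idea of Abramenko and Van Maldeghem [AV], who treat simplicial buildings.

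The proof in [H2] needs the dominance preorder to be antisymmetric, which can fail here. We instead integrate a cocycle of the Weyl group. Passing to an extension with better-behaved coroots also appears in [H4], where the masure itself is lifted. Here only the reflection representation is lifted.

## 2. Setting

### 2.1. The model apartment

Let $V$ be a real vector space of finite dimension at least $2$; this excludes only trees. Let $(\alpha_i)_{i\in I}$ in $V^*$ and $(\alpha_i^\vee)_{i\in I}$ in $V$ be finite nonempty families, and put $a_{ij}=\alpha_j(\alpha_i^\vee)$. We assume:

* $a_{ii}=2$;
* for $i\ne j$, we have $a_{ij}\le0$, and $a_{ij}=0$ if and only if $a_{ji}=0$;
* for $i\ne j$, either $a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$ for an integer $m_{ij}\geq 2$, or $a_{ij}a_{ji}\ge4$, in which case $m_{ij}=\infty$;
* the cone $C=\{v:\alpha_i(v)>0\text{ for all }i\}$ is nonempty.

These are Vinberg's conditions for a linear reflection group. They hold for the data of [R, 1.1] and [H2].

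Let $W^v$ be generated by the reflections $r_i(v)=v-\alpha_i(v)\alpha_i^\vee$, and let $\mathcal T=W^v\overline C$. The *roots* are the forms $\beta=w\alpha_i$, with reflections $r_\beta=wr_iw^{-1}$. A root is *positive* if it is positive on $C$. We use the following standard results of Tits and Vinberg [V].

* **(V1)** $(W^v,\{r_i\})$ is a Coxeter system with matrix $(m_{ij})$. The root $w\alpha_i$ is positive on $C$ if $\ell(wr_i)>\ell(w)$, and negative on $C$ otherwise.
* **(V2)** The cones $wC$ are pairwise disjoint. The stabilizer of $v\in\overline C$ is generated by the $r_i$ fixing $v$. In particular, only $1$ and $r_\beta$ fix $\ker\beta$ pointwise.
* **(V3)** The interior $\mathcal T^\circ$ consists of the points of $\mathcal T$ with finite stabilizer. Such a point lies in finitely many cones $w\overline C$, and their union is a neighbourhood of it.

The *chambers of sign $\epsilon=\pm1$* are the cones $\epsilon wC$. If $W^v$ is finite, each has both signs. The *vectorial faces* are the relatively open faces of closed chambers. Every root has constant sign on each vectorial face.

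The model $\mathbb A$ is the affine space $V$, equipped with a group $W$ of affine automorphisms and a $W$-invariant set of hyperplanes, called *walls*. The group of linear parts of $W$ is $W^v$. Each wall has the form $\{\beta=k\}$ for a root $\beta$, and for each $\beta$ the possible $k$ are unbounded above and below.

A *half-apartment* is a closed half-space bounded by a wall. An *enclosed* set is a finite intersection of half-apartments.

### 2.2. Apartments and germs

Throughout, $\mathcal I$ is covered by subsets called *apartments*, each equipped with a $W$-orbit of bijections from $\mathbb A$, called *charts*. This is axiom (MA1). An *isomorphism* of apartments is a bijection preserving charts. Two apartments *agree on* $X$ if an isomorphism between them fixes $X$ pointwise. A set *contains* a filter if it contains one of its elements.

A *sector* is a set $x+\Gamma$, with $\Gamma$ a chamber. Its *sector germ* is the filter generated by its translates. The *local chamber* $(x,\Gamma)$ is generated by the intersections of $x+\Gamma$ with neighbourhoods of $x$. Two sector germs are *adjacent* if, in some apartment, their directions are $\epsilon wC$ and $\epsilon wr_iC$. They are *opposite* in an apartment if their directions there are $\Gamma$ and $-\Gamma$. A ray is *generic* if its direction lies in $\pm\mathcal T^\circ$.

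Let $F_0,F_1$ be vectorial faces. The *face* $F(x,F_0)$ is the filter generated by the finite intersections of open or closed half-apartments that contain $x+F_0$ near $x$. The *chimney germ* $\mathfrak R(x,F_0,F_1)$ is generated by the enclosed sets containing $F(x+\xi,F_0)+F_1$ for some $\xi\in\overline{F_1}$. It is *splayed* if $F_1\subset\pm\mathcal T^\circ$.

### 2.3. Rousseau's axioms

In [R] there is a set $\Delta$ of real and imaginary roots. No other element of $\Delta$ is a positive multiple of a given real root. In the moderately imaginary case, each element of $\Delta$ is, up to sign, a nonnegative combination of the $\alpha_i$.

The enclosure $\operatorname{cl}(\Omega)$ is the filter generated by the sets
$$\bigcap_{\beta\in\Delta}\{\beta+k_\beta\ge0\}\tag{1}$$
containing $\Omega$. Here $k_\beta=\infty$ is allowed, and for real $\beta$ a finite $k_\beta$ must define a wall. Faces and chimneys are defined with such intersections in place of finite ones. Sector germs are splayed chimney germs, and splayed chimneys belong to the class of *solid* chimneys. The axioms are:

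* **(MA2)** If $\Omega$ is a point, a germ of a preordered interval, a generic ray or a solid chimney of $A$, and $B$ contains $\Omega$, then $B$ contains $\operatorname{cl}_A(\Omega)$ and agrees with $A$ on it.
* **(MA3)** A splayed chimney germ $\mathfrak R$ lies in a common apartment with any face or solid chimney germ $\mathfrak F$.
* **(MA4)** If $A$ and $B$ contain such $\mathfrak R,\mathfrak F$, then $B$ contains $\operatorname{cl}_A(\mathfrak R\cup\mathfrak F)$ and agrees with $A$ on it.

An interval is *preordered* if its direction lies in $\pm\mathcal T$.

### 2.4. Consequences of (S1)

Assume (S1). A sector germ is then a sector germ, of the same sign, of every apartment containing it. An apartment is determined by two of its opposite sector germs, because $\overline\Gamma-\overline\Gamma=V$.

Fix a sector germ $\mathfrak q$ and a sign $\epsilon$ of it. If an apartment contains $x$ and $\mathfrak q$, define $x+_{\mathfrak q}\lambda$, for $\lambda\in\epsilon\overline C$, by translating in a chart where $\mathfrak q$ has direction $\epsilon C$. Let $x+\overline{\mathfrak q}$ be the set of these points. By (S1), they are independent of the choices, and
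$$\text{every apartment containing }x\text{ and }\mathfrak q\text{ contains }x+\overline{\mathfrak q}.\tag{2}$$

Fix an apartment $G$ containing $\mathfrak q$. For each apartment $E$ containing $\mathfrak q$, exactly one isomorphism $E\to G$ fixes $\mathfrak q$. By (S1) and this uniqueness, these isomorphisms coincide on overlaps. They define the *retraction* $\rho_{G,\mathfrak q}$ on the union of all such $E$. In a chart of $G$ where $\mathfrak q$ has direction $\epsilon C$,
$$\rho_{G,\mathfrak q}(x+_{\mathfrak q}\lambda)=\rho_{G,\mathfrak q}(x)+\lambda.\tag{3}$$

## 3. The convex potential of a retraction

**Lemma 4.** *There are linear forms $c_w\in V^*$, for $w\in W^v$, such that*
$$c_{ww'}=c_{w'}+c_w\circ w',\qquad c_{r_\beta}\in\mathbb R_{>0}\,\beta\quad\text{for every positive root }\beta.$$

*Proof.* On $\widetilde V=V\oplus\mathbb R$, put $\widetilde\alpha_i(v,z)=\alpha_i(v)$ and $\widetilde\alpha_i^\vee=(\alpha_i^\vee,1)$. These data satisfy §2.1 with the same matrix. By (V1) they define an action of $W^v$, necessarily of the form
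$$w(v,z)=(wv,\,z-c_w(v)).$$
This gives the cocycle identity.

If $\beta=w\alpha_i$, then $c_{r_\beta}=h\beta$, where $h$ is the last coordinate of $w\widetilde\alpha_i^\vee$. The dual data on $\widetilde V^*$ also satisfy §2.1, since their fundamental chamber contains the last coordinate function. Applying (V1) to both systems shows that $h>0$ if and only if $\ell(wr_i)>\ell(w)$, that is, if and only if $\beta$ is positive. ∎

**From here through §5, assume (S1)–(S3).**

The *cells* of a finite set of walls are the closures of the components of the complement of their union. A finite set of walls of $A$ is *adapted to $\mathfrak q$* if, for every cell $P$, some apartment $A_P$ containing $\mathfrak q$ agrees with $A$ on $P$.

**Lemma 5** (cf. [H3]). *For every $A$ and $\mathfrak q$, an adapted set exists.*

*Proof.* By (S2), there is a sequence $\mathfrak q_0,\dots,\mathfrak q_n=\mathfrak q$ of successively adjacent germs, with $\mathfrak q_0$ in $A$. We induct on $n$. For $n=0$, take the empty set.

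Otherwise (S3) gives a wall $M$ of $A$ whose two sides lie in apartments $A^\pm$ containing $\mathfrak q_1$. By (S1), there are isomorphisms $A\to A^\pm$ fixing the respective sides. Pull back adapted sets of $A^\pm$ by these isomorphisms, and add $M$. ∎

In particular, retractions are defined on all of $\mathcal I$. Fix $\mathfrak q$ of sign $\epsilon$, and regard $\rho=\rho_{G,\mathfrak q}$ as a map to $\mathbb A$ by a chart as in (3). Fix an apartment $A$, a chart of $A$, and an adapted set. On each cell $P$, the map $\rho$ coincides with an element of $W$. Let $w_P$ be its linear part.

**Lemma 6.** *Let cells $P,P'$ share a facet contained in a wall $M$, and let the vector $u$ cross $M$ from $P$ to $P'$. Let $\beta$ be a positive root with kernel $w_P\vec M$. Then either $w_{P'}=w_P$, or*
$$w_{P'}=r_\beta w_P\quad\text{and}\quad\epsilon\beta(w_Pu)>0.$$

*Proof.* The element $w_{P'}w_P^{-1}$ fixes $\ker\beta$ pointwise, so it is $1$ or $r_\beta$. Suppose it is $r_\beta$ and $\epsilon\beta(w_Pu)<0$.

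Let $x$ be a relative interior point of the common facet. Near $\rho(x)$, both $\rho(P)$ and $\rho(P')$ coincide with $\rho(x)+\{\epsilon\beta\ge0\}$. So for small $\lambda\in\epsilon C$, the point $\rho(x)+\lambda$ is interior to both images.

The apartment $A_P$ contains $P$ and $x+_{\mathfrak q}\lambda$, and $\rho$ is injective on it. By (3), $x+_{\mathfrak q}\lambda$ is therefore interior to $P$. For the same reason it is interior to $P'$, a contradiction. ∎

Suppose a convex function $f$ is affine on the cells of a finite set of walls. Let $f_P$ be the affine extension of $f|_P$. The *regions* of $f$ are the sets $\{f=f_P\}$. They are convex unions of cells, hence enclosed.

**Proposition 7.** *There is a continuous function $b$ on $A$, unique up to a constant, with differential $\epsilon c_{w_P}$ on each cell $P$. It is convex. For every region $R$ of $b$:*

1. *$\rho|_R$ is the restriction of a single element of $W$, with linear part $w_R$, say.*
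2. *Let $\mathfrak p_R$ be the sector germ of $A$ with direction $\Gamma=-\epsilon w_R^{-1}C$. Then $R=A\cap G_R$ for an apartment $G_R$ in which $\mathfrak p_R$ and $\mathfrak q$ are opposite.*

We call these sets the *$\mathfrak q$-regions* of $A$.

*Proof.* Let $\theta$ be the piecewise constant $1$-form equal to $\epsilon c_{w_P}$ on $P$. By Lemmas 4 and 6, its jump from $P$ to $P'$ is zero if $w_P=w_{P'}$. Otherwise the jump is a positive multiple of $\epsilon\beta\circ w_P$, which vanishes on $\vec M$ and is positive on $u$.

Thus the tangential parts of $\theta$ match along every facet. Stokes' formula on the cells gives $d\theta=0$ as a distribution, so $\theta=db$ for a Lipschitz function $b$. The slope of $b$ is nondecreasing along every line transverse to the walls and avoiding their pairwise intersections. By continuity, $b$ is convex.

Any two cells of $R$ are joined by a chain of cells of $R$ sharing facets. There is no jump along this chain, which proves assertion 1.

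At each facet of $R$ there is a jump. The corresponding form $\epsilon\beta\circ w_R$ is positive on outward vectors and negative on $\Gamma$. Hence
$$R+\overline\Gamma\subset R.$$
Each root has constant nonzero sign on $\Gamma$, so a unique cell $P_0$ contains $\mathfrak p_R$, and $P_0\subset R$. Put $G_R=A_{P_0}$. Since $\rho|_{G_R}$ is an isomorphism, $\mathfrak p_R$ and $\mathfrak q$ are opposite in $G_R$.

Let $x\in R$ and $d\in\Gamma$. The ray $x+\mathbb R_{\ge0}d$ stays in $R$ and eventually lies in $P_0$. Choose successive points $x=x_0,\dots,x_m\in P_0$ on it, with consecutive points in a common cell. Then $\rho(x_{j-1})-\rho(x_j)\in\epsilon C$. Reading this in the apartment attached to that cell gives $x_{j-1}\in x_j+\overline{\mathfrak q}$. By (2) and descending induction, $x\in G_R$.

Conversely, $A$ and $G_R$ agree on $A\cap G_R$, so $\rho$ is given there by the same element of $W$ as on $R$. If $x\in A\cap G_R$, then $x+\overline\Gamma\subset A\cap G_R$ by (S1). So $b$ is affine on $x+\overline\Gamma$. This set shares an open subset with $R$, and therefore $x\in R$. ∎

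## 4. Proof of Theorem 2 and of (MA II)

Fix an apartment $B$ and any positive sector germ $\mathfrak p$ of $B$. Let $\mathfrak n$ be its opposite. Identify $B$ with $\mathbb A$ so that their directions are $C$ and $-C$, and put $\rho_+=\rho_{B,\mathfrak p}$ and $\rho_-=\rho_{B,\mathfrak n}$.

For an apartment $A$ with a chart, let $b_+$ and $b_-$ be the potentials of $\rho_+$ and $\rho_-$ given by Proposition 7. Set
$$f_A=b_++b_-.$$
This function is convex. Its differential is $c_{w_+}-c_{w_-}$, where $w_\pm$ are the local linear parts of $\rho_\pm$. Lemma 4 gives
$$c_{w_+w}-c_{w_-w}=(c_{w_+}-c_{w_-})\circ w,$$
so $f_A$ is independent of the chart, up to a constant. Using charts that correspond under an isomorphism, we obtain:

$(*)$ *If $A$ and $A'$ agree on a closed convex set with nonempty interior, then $f_A-f_{A'}$ is constant on that set.*

**Apartments containing $\mathfrak p$.** If $A$ contains $\mathfrak p$, then $b_+$ is affine. Moreover, $A\cap B$ contains a sector $Q$ with germ $\mathfrak p$, on which $\rho_+=\rho_-$. So $f_A$ is constant on $Q$, and we normalize it to vanish there.

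A convex function vanishing on a nonempty open set is nonnegative. The zero set of $f_A$ is the $\mathfrak n$-region $R$ containing $Q$. Since $\rho_-$ fixes $Q$, we have $\mathfrak p_R=\mathfrak p$, and hence $G_R=B$. Therefore
$$f_A\ge0,\qquad \{f_A=0\}=A\cap B.$$

**Gluing.** If $A$ and $A'$ contain $x$ and $\mathfrak p$, they agree on $x+\overline{\mathfrak p}$. Both normalized functions vanish on a subsector of this set, so $f_A(x)=f_{A'}(x)$ by $(*)$. These functions therefore define $\nu:\mathcal I\to\mathbb R_{\ge0}$, with zero set $B$.

Now let $A$ be arbitrary, and take a set of walls adapted to $\mathfrak p$. Applying $(*)$ to $A$ and $A_P$ shows that $\nu-f_A$ is constant on each cell $P$. The cells form a finite closed cover of the connected space $A$, so $\nu-f_A$ is constant on $A$. Thus $\nu|_A$ is convex and piecewise affine, with enclosed regions.

**Proof of (MA II).** Let $K=A\cap B$, the zero set of $\nu|_A$. The empty set is enclosed, so assume $K\ne\emptyset$. Let $x$ be a relative interior point of the convex set $K$.

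The convex functions $b_+$ and $b_-$ have constant sum on $K$, so both are affine on $K$. Let $R$ be a $\mathfrak p$-region containing $x$, and let $l$ be the affine extension of $b_+|_R$. On $K$, the function $b_+-l$ is affine, nonnegative and zero at $x$. It therefore vanishes on $K$. We have shown that
$$A\cap B\text{ lies in a }\mathfrak p\text{-region of }A.\tag{4}$$
By Proposition 7, $\rho_+|_R$ extends to an isomorphism $A\to B$. This isomorphism fixes $K$.

The same argument shows that $K$ lies in a region $R'$ of $\nu|_A$. It is the minimum set of the affine function $\nu|_{R'}$, hence a face of the enclosed polyhedron $R'$. Such a face is obtained by intersecting $R'$ with finitely many walls, so $K$ is enclosed.

**Paths.** For $\tau$ as in Theorem 2, the function $\nu\circ\tau$ is locally convex, hence convex. It is nonnegative and vanishes at both ends, so $\tau$ lies in $B$. By (MA II), $\tau$ is locally affine in $B$, hence affine. ∎

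## 5. The chimney axiom

For a point $x$ and arbitrary vectors $u,v$ of an apartment, let $\sigma(x,u,v)$ be the filter generated by the sets
$$x+[0,\eta]u+[t,\infty)v\qquad(\eta,t>0).$$
For an affine function $f$ with linear part $\beta$, the set $\{f\ge0\}$ contains $\sigma(x,u,v)$ exactly when
$$(\beta(v),f(x),\beta(u))\ge(0,0,0)\quad\text{lexicographically}.\tag{5}$$

This has two consequences.

First, *for any finite set of walls, some cell contains $\sigma(x,u,v)$*. Indeed, some generating set $S$ lies weakly on one side of each wall. Any cell containing a relative interior point of $S$ then contains $S$.

Second, let $u\in F_0$ and $v\in F_1$, where $F_0,F_1$ are vectorial faces. Since roots have constant sign on vectorial faces, (5) shows that an enclosed set containing $\sigma(x,u,0)$ contains $F(x,F_0)$. Likewise, an enclosed set containing $\sigma(x,u,v)$ contains $\mathfrak R(x,F_0,F_1)$: take $\xi=tv$ with $t$ large. This also holds with the conventions of §2.3.

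Since apartment intersections are enclosed, the next proposition implies (MA III) and (MA3).

**Proposition 8.** *Let $\sigma_1=\sigma(y_0,u,v)$ in an apartment $B$, with $v\in\epsilon\mathcal T^\circ$. Let $\sigma_2$ be any filter of the form $\sigma(\cdot,\cdot,\cdot)$ in an apartment $A$. Then some apartment contains both.*

*Proof.* By (V3), only finitely many sector germs $\mathfrak q_1,\dots,\mathfrak q_N$ of $B$ of sign $\epsilon$ have $v$ in the closure of their direction. Take a set of walls of $A$ adapted to all of them, and a cell $P$ containing $\sigma_2$. Choose apartments $E_j$ containing $P$ and $\mathfrak q_j$, and fix $x\in P$.

For a closed convex polyhedron $X\subset B$, put
$$X^\infty=\{y\in B: y+tv\in X\text{ for all large }t\}.$$
If a defining inequality of $X$ decreases strictly along $v$, this set is empty. Otherwise it is defined by those inequalities of $X$ that are constant along $v$. In particular it is closed and convex. Let
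$$Y=\bigcup_{E\ni x}(E\cap B)^\infty,$$
where $E$ ranges over all apartments containing $x$.

*Claim: $Y$ is open in $B$, and $Y=\bigcup_{j=1}^N(E_j\cap B)^\infty$.*

Let $y\in(E\cap B)^\infty$ with $x\in E$, and put $z_t=y+tv$. By (MA II), for large $t$ the map $t\mapsto z_t$ is affine in $E$, with velocity $v'\in\epsilon\mathcal T^\circ$. In $E$, the vectors $(z_t-x)/t$ converge to $v'$ along a line. By (V3), some closed chamber $\overline\Gamma$ of sign $\epsilon$ contains $v'$ and all $z_t-x$ with $t$ large. Let $\mathfrak n$ be the sector germ of $E$ with direction $-\Gamma$. Then
$$x,\ z_t\in z_{t'}+\overline{\mathfrak n}\qquad(t'\ge t\gg0).\tag{6}$$

As $R$ ranges over the $\mathfrak n$-regions of $B$, the sets $R^\infty$ form a finite closed cover of $B$. Those containing $y$ therefore cover a neighbourhood of $y$. For any such $R$, the apartment $G_R$ contains $\mathfrak n$ and all $z_t$ with $t$ large. By (2) and (6), it contains $x$. Thus $R^\infty\subset Y$, and $Y$ is open.

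Since $\mathfrak p_R$ is opposite to $\mathfrak n$ in $G_R$, relation (6) also gives
$$z_{t'}\in z_t+\overline{\mathfrak p_R},\qquad z_{t'}\in x+\overline{\mathfrak p_R}.$$
The first relation, read in $B$, shows that $\mathfrak p_R=\mathfrak q_j$ for some $j$. The second then gives $z_{t'}\in E_j$, by (2). This proves the claim.

The set $Y$ is open and closed, and it contains $E_1\cap B\neq\emptyset$. Hence $Y=B$. One of the finitely many closed convex sets $(E_j\cap B)^\infty$ must then contain $y_0+[0,\eta]u$ for some $\eta>0$. By (5), this $E_j$ contains $\sigma_1$. It also contains $\sigma_2$. ∎

We have proved (iv)⇒(i). The implications (i)⇒(ii) and (i)⇒(iii) are immediate. Moreover, (MA II) implies (MA2), (MA4) and (MAO), because an enclosed set containing a filter contains its enclosure. Hence (iv)⇒(v).

## 6. End of the proof of Theorem 1

Assume (ii), (iii) or (v). We prove (iv). Axiom (S2) is immediate in each case, even for germs of different signs.

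### 6.1. Axiom (S1)

Under (ii) or (iii), if $B$ contains a sector of $A$ with direction $\Gamma$, then $A$ and $B$ agree on the closed convex set $A\cap B$. Its recession cone contains $\overline\Gamma$, as required.

Under (v), let $x\in A\cap B$. By (MA2), $B$ contains $\operatorname{cl}(x)$, and hence the face $F(x,\bigcap_i\ker\alpha_i)$. Apply (MA4) to this face and the sector germ. It gives an isomorphism $A\to B$ fixing $x+\overline\Gamma$. Any two such isomorphisms coincide on an open set, so they are equal. This proves (S1).

We may now use §2.4.

### 6.2. Reduction of (S3) to two statements

Let $\mathfrak q$ be adjacent, in an apartment $A'$, to a sector germ $\mathfrak q_0$ of $A$. We may assume that $A$ does not contain $\mathfrak q$. Identify the direction spaces of $A$ and $A'$ using the isomorphism fixing $A\cap A'$.

The two signs are symmetric. We may therefore choose a chart in which $\mathfrak q_0$ has direction $C$, while $\mathfrak q$ has direction $rC$ in $A'$, where $r=r_i$. Put
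$$\alpha=\alpha_i,\qquad \Pi=\overline C\cap\ker\alpha,$$
and fix $\lambda\in C$.

The vector $\lambda+r\lambda$ lies in $\Pi$, and every $\alpha_j$ with $j\ne i$ is positive on it. It follows that $\Pi$ spans $\ker\alpha$, and that
$$\Pi-\overline C=\{\alpha\le0\},\qquad \Pi-r\overline C=\{\alpha\ge0\}.\tag{7}$$
The relative interior $\Pi^\circ$ is a vectorial face. It lies in $\mathcal T^\circ$ by (V2) and (V3).

We will establish the following statements.

**(a)** Let $\mathfrak s$ be the sector germ of $A$ with direction $\Gamma\in\{-C,-rC\}$. If $B$ contains $\mathfrak s$ and $\mathfrak q$, then $A\cap B$ is a half-apartment which is a translate of $\Pi+\overline\Gamma$.

**(b)** Given $k,k'\in\mathbb R$, there are points $y_0,\dots,y_m\in A$ with
$$y_j=y_{j-1}+t_j\lambda,\quad t_j>0,\qquad \alpha(y_0)\le k,\quad\alpha(y_m)\ge k',$$
and apartments $E_1,\dots,E_m$ containing $\mathfrak q$, with the following property. Some isomorphism $A\to E_j$ fixes $[y_{j-1},y_j]+\Pi$ and sends either $C$ or $rC$ to the direction of $\mathfrak q$.

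*These statements imply (S3).* By (a), there are apartments $B,B'$ containing $\mathfrak q$ such that
$$A\cap B=\{\alpha\le k\},\qquad A\cap B'=\{\alpha\ge k'\}$$
are half-apartments. It suffices to prove $k'\le k$.

In (b), call $j$ *up* if $C$ is sent to the direction of $\mathfrak q$, and *down* otherwise. For $0\le t\le t_j$,
$$y_{j-1}+_{\mathfrak q}t\lambda=y_{j-1}+t\lambda\quad(j\text{ up}),\qquad
y_j+_{\mathfrak q}t\lambda=y_j+t\,r\lambda\quad(j\text{ down}).$$
The second formula holds because $y_j+t\,r\lambda=(y_j-t\lambda)+t(\lambda+r\lambda)$ lies in $[y_{j-1},y_j]+\Pi$.

A down index $j$ cannot be followed by an up index, since $y_j+_{\mathfrak q}t\lambda$ would have two values for small $t>0$. So, for some $l$, the indices $j\le l$ are up and the others are down.

Starting from $y_0\in B$, (2) gives $y_l\in B$. If $j>l$ and $y_j\in B'$, then $y_j+t_jr\lambda\in A\cap B'$. This point has the same $\alpha$-value as $y_{j-1}$, so $y_{j-1}\in B'$. Starting from $y_m\in B'$, we obtain $y_l\in B'$. Hence $k'\le\alpha(y_l)\le k$.

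### 6.3. Proof of (a) and (b) under (iii)

Under (iii), every point lies in an apartment containing $\mathfrak q$. Call $y\in A$ *good* if $y+_{\mathfrak q}v=y+v$ for all sufficiently small $v\in\Pi$.

Let $E$ be an apartment containing $\mathfrak q$, and let $\phi:A\to E$ fix $A\cap E$. Choose $w$ such that $\phi$ sends $wC$ to the direction of $\mathfrak q$. For $y\in A\cap E$ and $v\in\Pi$, we have $y+_{\mathfrak q}v=\phi(y+wv)$. This gives two observations.

* If $A\cap E$ contains a good point $y$, then $y+v\in A\cap E$ for small $v\in\Pi$. So $\phi(y+v)=\phi(y+wv)$, and $w\in\{1,r\}$ by (V2).
* If $w\in\{1,r\}$ and $y+v\in A\cap E$ for all small $v\in\Pi$, then $y$ is good.

Taking $E=A'$ shows that the points of $A\cap A'$ are good.

Suppose a line $y(t)=x+t\lambda$ contains a point that is not good. The supremum $t_0$ of the corresponding parameters is finite, since the line eventually lies in $A\cap A'$.

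Choose $E$ containing $\mathfrak q$ and the local chamber $(y(t_0),C)$. The closed set $A\cap E$ contains good points and a neighbourhood of $y(t_0)$ in $y(t_0)+\overline C$. By the two observations, $y(t_0)$ is good.

Next choose $E$ containing $\mathfrak q$ and $(y(t_0),-C)$. Now $A\cap E$ contains the good point $y(t_0)$, and contains $y(t)$ in its interior for all $t$ slightly below $t_0$. These points are therefore good, contradicting the definition of $t_0$.

So every point of $A$ is good. Consequently, for every $E$ containing $\mathfrak q$ and meeting $A$, we have $w\in\{1,r\}$. Moreover, the closed set $A\cap E$ contains, with each point $y$, all $y+v$ with $v\in\Pi$ small. It is therefore stable under adding $\Pi$.

In (a), the proper enclosed set $A\cap B$ is thus stable under adding the half-space $\Pi+\overline\Gamma$. So it is a half-apartment of the required form. For (b), take a sufficiently long segment of direction $\lambda$. Apply (iii) to the local chambers $(y,\pm C)$ at each of its points, and use compactness.

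### 6.4. Proof of (a) and (b) under (ii) or (v)

We start with a construction. Let $G$ be $A$ or $A'$, let $[y,z]\subset G$ be a segment of direction $\lambda$, and let $\mathfrak s$ be any sector germ.

For $p\in[y,z]$ and either sign, some apartment contains $\mathfrak s$ and the splayed chimney germ $\mathfrak R(p,\pm C,\Pi^\circ)$. This apartment agrees with $G$ on a set
$$p+\xi\pm[0,\eta]\lambda+\Pi,\qquad \xi\in\Pi,\ \eta>0.$$
Under (ii), this holds because the chimney contains a generic ray. Under (v), apply (MA4) with both filters equal to the chimney germ.

By compactness, finitely many of the segments $p\pm[0,\eta]\lambda$ cover $[y,z]$. Let $\xi$ now be the sum of the corresponding elements of $\Pi$. We obtain a subdivision $y+\xi=y_0,\dots,y_m=z+\xi$, and apartments $E_j$ containing $\mathfrak s$ that agree with $G$ on $[y_{j-1},y_j]+\Pi$.

A retraction $\rho$ centred at $\mathfrak s$ is affine on each of these sets. Hence
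$$\rho(y_j+v)-\rho(y_j)\text{ is independent of }j,\qquad v\in\Pi.\tag{8}$$

*Proof of (b).* Take $G=A$, $\mathfrak s=\mathfrak q$ and $\rho=\rho_{A',\mathfrak q}$. Choose the segment so that $\alpha(y)\le k$, $\alpha(z)\ge k'$ and $z\in A\cap A'$. Then $\rho$ fixes $y_m+\Pi$, so the vector in (8) equals $v$.

The linear part of the composite $A\to E_j\xrightarrow{\rho}A'$ thus fixes $\Pi$. It is $1$ or $r$. Since $\mathfrak q$ has direction $rC$ in $A'$, this proves (b).

*Proof of (a).* Take $G=A'$, let $\mathfrak s$ be as in (a), and put $\rho=\rho_{A,\mathfrak s}$. Choose $y\in A'\cap B$ and $z=y+t\lambda\in A\cap A'$, with $t$ large. Again the vector in (8) equals $v$.

Put $E_0=B$ and $E_{m+1}=A$. By (S1), both $A'\cap B$ and $A'\cap A$ are stable under adding $\Pi$. Therefore
$$y_j+\Pi\subset E_j\cap E_{j+1}\qquad(0\le j\le m).$$
All the $E_j$ contain $\mathfrak s$. By (S1) and (8), $\rho(E_j\cap E_{j+1})$ contains the half-space $\rho(y_j)+\Pi+\overline\Gamma$.

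Let $p\in A$ lie in the smallest of these half-spaces. It has a unique $\rho$-preimage in each $E_j$, and consecutive preimages coincide. The last one is $p$, so $p\in B$.

Thus $A\cap B$ contains a translate of $\Pi+\overline\Gamma$. In particular, it contains sectors of directions $\Gamma$ and $-r\Gamma$. Since $\Pi\subset-r\overline\Gamma$, (S1) shows that $A\cap B$ is stable under adding $\Pi+\overline\Gamma$. It is not all of $A$, since otherwise $A=B$ would contain $\mathfrak q$. So $A\cap B$ is an open or closed half-space of the required direction. Under (ii) it is enclosed, and we are done.

Under (v), let $p$ be a boundary point. Apply (MA2) to the germ at $p$ of the interval $(p,p\pm\lambda]$ lying in $A\cap B$. This gives $p\in B$, so the half-space is closed.

Now take a nonzero $v\in\Pi^\circ$. Every element of $\Delta$ has constant sign on $\Pi^\circ$. So the enclosure of the generic ray $p+\mathbb R_{\ge0}v$ contains $\mathfrak R(p,\Pi^\circ,\Pi^\circ)$, and by (MA2) so does $B$.

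Apply (MA4) to this chimney germ and $\mathfrak s$. It gives a set $X\subset A\cap B$ of the form (1), containing $\mathfrak s$ and $p+\xi+\Pi$ for some $\xi\in\Pi$. Being closed and convex, $X$ contains $p+\xi+\Pi+\overline\Gamma=A\cap B$. So $X=A\cap B$. Only one of the real roots $\pm\alpha$ can then contribute a nontrivial inequality to (1). Hence $A\cap B$ is a half-apartment.

This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

We first recover Rousseau's exchange property [R, 2.9] in the present generality.

**Lemma 9.** *Suppose $B\cap B'$ is a half-apartment $D$ with wall $M$. Let $H\subset B$ and $H'\subset B'$ be the opposite half-apartments. Then $H\cup H'$ is an apartment.*

*Proof.* Choose a sector germ $\mathfrak q$ in $H'$ adjacent to a sector germ in $D$. By (S3), $B=D_1\cup D_2$, where each half-apartment $D_j$ lies in an apartment $E_j$ containing $\mathfrak q$.

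The germ opposite to $\mathfrak q$ in $B'$ lies in $D$, hence in one of the $D_j$, say $D_1$. Then $E_1=B'$, so $D_1\subset D$ and $H\subset D_2$. Thus $E_2$ contains $M$ and $\mathfrak q$, and by (2) it contains $H'$. The sets $H,H'$ are distinct half-apartments of $E_2$ with wall $M$, so $E_2=H\cup H'$. ∎

**Sufficiency.** Assume 4-thickness. Let $K=A\cap B_0$, and let $D_A$ be a half-apartment of $A$. By induction on the number of half-apartments, starting from $K=A$, it suffices to realize $K\cap D_A$ as the intersection of $A$ with an apartment. We may assume $K\not\subset D_A$.

Let $D$ be the image of $D_A$ under an isomorphism $A\to B_0$ fixing $K$. Then $A\cap D=K\cap D_A$. Choose $B_1,B_2$ as in the definition of 4-thickness. Let $M$ be the wall of $D$, and let $H_j$ be the half-apartment of $B_j$ opposite to $D$. Put
$$U_j=A\cap(H_j\setminus M),\qquad Z=A\cap M.$$
We know that $U_0\ne\emptyset$. If $U_j=\emptyset$ for $j=1$ or $2$, then $A\cap B_j=K\cap D_A$, as required. Suppose instead that all three sets are nonempty.

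By Lemma 9 and (MA II), each set $U_i\cup Z\cup U_j$ with $i\ne j$ is closed and convex in $A$. Hence $X=Z\cup U_0\cup U_1\cup U_2$ is convex, and each $U_j$ is relatively open in $X$. So each $U_j$ spans the affine hull $L$ of $X$.

An isomorphism $A\to H_i\cup H_j$ fixing the intersection gives an affine function $f_{ij}$ on $L$ that is positive on $U_i$, negative on $U_j$, and zero on $Z$. The convex set $U_i\cup Z\cup U_j$ spans $L$, and $f_{ij}$ takes both signs on it. Therefore $Z$ spans the hyperplane $\{f_{ij}=0\}$ of $L$.

This hyperplane is thus independent of $i,j$. It strictly separates every two of the three nonempty sets $U_0,U_1,U_2$, which is impossible.

**Necessity.** Let $D$ be a half-apartment of $B_0$, with wall $M$. Since $M$ is enclosed, the hypothesis gives an apartment $A$ with $A\cap B_0=M$.

Choose a positive sector germ $\mathfrak p$ in $D$. By (4), $M$ lies in a $\mathfrak p$-region $R=A\cap G_R$. This closed convex set contains $M$ and a sector. It therefore contains one of the two half-apartments $H_1,H_2$ of $A$ bounded by $M$, say $H_1$.

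By (2), $G_R$ also contains $D$, so $G_R=D\cup H_1$. Lemma 9, applied to $G_R$ and $A$, shows that $D\cup H_2$ is an apartment too. The apartments $B_0$, $D\cup H_1$ and $D\cup H_2$ meet pairwise exactly in $D$. ∎
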